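\documentclass[journal,12pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cX}{\mathcal X}
\newcommand{\CL}{C_{\mathcal L}}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Maximal Length of MDS Codes from Genus-Two Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider MDS algebraic geometry codes of length $n$ and dimension $k$ from genus-two curves over $\Fq$, with $\kappa=\min\{k,n-k\}\geq3$. For $q\geq40000$, we prove that the maximal length on a given curve is exactly $(N+w)/2$, where $N$ and $w$ count its rational points and its rational Weierstrass points. Thus the optimal leading coefficient in H.~Chen's bound $2q/3+O(\sqrt q)$ is $1/2$. The extremal codes lie in one family of Reed--Solomon codes with $\kappa=3$, and outside this family $n=O(q^{5/6})$. For all $\kappa\geq4$ we prove the uniform bound $n\leq(2+o(1))q^{1/2+1/(2\kappa-4)}$. Over prime fields, $n=O(\sqrt q)$ as soon as $\kappa\geq2\log_2\log q$.

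{\bf Index Terms:} MDS codes, Hyperelliptic curves, Algebraic geometry codes, Jacobians, Character sums.
\end{abstract}

\section{Introduction}

A linear $[n,k,d]_q$ code satisfies $d\leq n-k+1$, and it is maximum distance separable (MDS) when equality holds. The MDS main conjecture \cite{MS} predicts that a non-trivial MDS code has $n\leq q+1$, except that $n=q+2$ can occur for even $q$ and $k\in\{3,q-1\}$. The case of prime $q$ is a theorem of Ball \cite{Ball}; see \cite{DH} for an account of later progress.

For algebraic geometry codes of fixed positive genus, one expects much smaller lengths. In genus one, Li, Wan, and Zhang \cite{LWZ} conjectured the bound $(1/2+o(1))q$, and Han and Ren \cite{HR} proved it.

In genus two, the bound $q+1$ over sufficiently large fields is due to Munuera \cite{Mun}; see also Chen and Yau \cite{CY}. Put $\kappa=\min\{k,n-k\}$. H.~Chen \cite{Chen} proved that, for every $q$ and every $\kappa\geq3$,
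\begin{equation}
 n<\frac{2q+10\sqrt q+16}{3},
 \label{eq:chen}
\end{equation}
and asked whether the coefficient $2/3$ is optimal. Chen, Hu, and Ma \cite{CHM} used characters of the Jacobian to obtain $n\leq(1/2+o(1))q$ in any fixed positive genus when $\kappa/\log q\to\infty$. Duan and Han \cite[Theorem~1.1]{DH} developed this approach further. In genus two, their theorem gives
\begin{equation}
 n\leq
 \begin{cases}
 66q^{3/4},&4\leq\kappa<10\log q+4\log32,\\
 20\sqrt q,&\kappa\geq10\log q+4\log32.
 \end{cases}
 \label{eq:dh}
\end{equation}
Neither result covers $\kappa=3$. In the other direction, Hu and Ma \cite{HM} constructed genus-two MDS codes of length $\sqrt q+O(q^{1/4})$, in every dimension $3\leq k\leq n-2$, for all large odd squares $q$.

In this paper we answer Chen's question and, for large $q$, improve the above upper bounds for every $\kappa\geq3$. Let the curve have $N$ rational points, of which $w$ are Weierstrass points. For $q\geq40000$ we prove
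\[
 n\leq\frac{N+w}{2}\leq\frac{q+7+4\sqrt q}{2}.
\]
The first bound is attained on every curve, and the second is attained when $q$ is an odd square. The extremal codes come from the double cover of a conic by the curve. All codes outside this family satisfy $n=O(q^{5/6})$. Moreover, uniformly for $\kappa\geq4$,
\[
 n\leq(2+o(1))\,q^{\frac12+\frac1{2\kappa-4}}.
\]
Hence the exponent $3/4$ in \eqref{eq:dh} drops to $2/3$ for $\kappa=5$, to $5/8$ for $\kappa=6$, and tends to $1/2$ as $\kappa$ grows. For large $q$, the constants $66$ and $20$ may both be replaced by $2.11$. Over prime fields the exponent tends to $1/2$ exponentially fast in $\kappa$. We do not determine the maximal length for each individual $\kappa\geq4$; the remaining gaps are described in Section~\ref{sec:conclusion}.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:main} states the main theorem and proves it with the help of two auxiliary theorems, which are established in Sections~\ref{sec:triples} and~\ref{sec:growth}.

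\section{Preliminaries}
\label{sec:prelim}

Throughout, $F/\Fq$ is a function field of genus $2$ with full constant field $\Fq$, $\cX$ is its smooth projective curve, and $\Omega=\overline{\mathbb F}_q$. We write $X$ for the set of rational places, $N=|X|$, $\Pic^a$ for the set of divisor classes of degree $a$, and $h=|\Pic^0|$. By the Hasse--Weil theorem \cite[Ch.~5]{Sti},
\begin{equation}
 |N-q-1|\leq4\sqrt q,\qquad(\sqrt q-1)^4\leq h\leq(\sqrt q+1)^4.
 \label{eq:hw}
\end{equation}
Logarithms without a base are natural. Implied constants are absolute unless we say otherwise.

\subsection{Algebraic Geometry Codes and the MDS Property}

Let $S\subseteq X$ have $n$ elements, let $D$ be their sum, and let $G$ be a divisor with
\begin{equation}
 \supp(G)\cap S=\varnothing,\qquad\deg G=k+1,\qquad3\leq k\leq n-3.
 \label{eq:code}
\end{equation}
Evaluating the Riemann--Roch space $\mathcal L(G)$ on $S$ gives the $[n,k]_q$ code $\CL(D,G)$. This code is MDS if and only if
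\begin{equation}
 \ell(G-B)=0\quad\text{for every sum $B$ of $k$ distinct places of $S$};
 \label{eq:mds}
\end{equation}
see \cite[Lemma~2.2]{CY} or \cite[Sec.~II]{Chen}. Distinct rational places are inequivalent, so we regard $X$ as a subset of $\Pic^1$. Then $\ell(G-B)=0$ means that $[G-B]\notin X$.

We call $(S,G)$ an \emph{MDS pair} of dimension $k$ and size $|S|$ if $\deg G=k+1$ and \eqref{eq:mds} holds. No support condition is imposed. This property passes to subsets of $S$. If $P\in S$, then \emph{shortening} gives the MDS pair $(S\setminus\{P\},G-P)$ of dimension $k-1$.

The dual of $\CL(D,G)$ is $\CL(D,D-G+W)$ for a suitable canonical divisor $W$ \cite[Proposition~2.2.10]{Sti}. It satisfies \eqref{eq:code} with dimension $n-k$, and duality preserves the MDS property. We may therefore always assume that $k=\kappa\leq n/2$.

\subsection{Divisors of Small Degree}

Let $x\in F$ have degree $2$, let $H=(x)_\infty$, and let $\sigma$ be the hyperelliptic involution. The number $w$ of rational places fixed by $\sigma$ is at most $6$. The following facts are proved in \cite[Secs.~II and~IV]{Chen}. They apply over every finite extension of $\Fq$, so we may use them for geometric points.

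\begin{lemma}
\label{lem:small}
\begin{enumerate}
\item The class $[H]$ is canonical, and over $\Omega$ its effective divisors are the sums $P+\sigma P$. Every other class of degree $2$ contains exactly one effective divisor.
\item If $\deg A=3$, then either $A\sim H+O$ for a point $O$ and $|A|=O+|H|$, or the members of $|A|$ are the fibres of a separable function $t$ of degree $3$. The different of $F/\Fq(t)$ has degree $8$.
\item Such a function $t$ defines a Galois cover over $\Omega$ for at most $20$ classes $[A]$, called \emph{exceptional}. For the other classes, the normal closure $M$ of $F/\Fq(t)$ has group $S_3$ and full constant field $\Fq$, and $0<\deg\operatorname{Diff}(M/F)\leq8$.
\end{enumerate}
\end{lemma}

For the positivity in (3), note that $\deg\operatorname{Diff}(M/F)=\deg\operatorname{Diff}(M^{A_3}/\Fq(t))$ by \cite[Sec.~IV-B]{Chen}, and that the latter is at least $2$ by the Hurwitz formula.

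We have $\mathcal L(2H)=\langle1,x,x^2\rangle$. We say that $\CL(D,G)$ is \emph{of conic type} if $k=3$ and $G\sim2H$ or, dually, if $k=n-3$ and $G\sim D-H$. An MDS code of conic type is a generalized Reed--Solomon code, possibly extended.

Now suppose that $\deg G=4$ and $G\not\sim2H$. Then
\begin{equation}
 G\sim H+O_1+O_2
 \label{eq:node}
\end{equation}
for a unique effective divisor $O_1+O_2$. The geometric points $O_1,O_2$ may coincide. For $P\notin\{O_1,O_2\}$, the pencil $|G-P|$ defines a function of degree $3$, which we denote by $t_P$.

\subsection{Character Sums and Convolutions}

Let $\chi$ be a character of the Galois group of a finite abelian extension of $F$ that does not come from a constant field extension. Let $\mathfrak f$ be its conductor, and put $\chi(P)=0$ where $\chi$ is ramified. Weil's bound \cite[Ch.~9]{Ros} states that
\begin{equation}
 \Bigl|\sum_{P\in X}\chi(P)\Bigr|\leq(2+\deg\mathfrak f)\sqrt q.
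 \label{eq:weil}
\end{equation}

For finitely supported real functions on the divisor class group, put
\[
 (\phi*\psi)(z)=\sum_c\phi(c)\psi(z-c),\qquad
 \langle\phi,\psi\rangle=\sum_c\phi(c)\psi(c),\qquad\|\phi\|^2=\langle\phi,\phi\rangle.
\]
We write $\Sigma\phi$ for the sum of the values of $\phi$, and $1_A$ for the indicator function of a set $A$. The next lemma is the standard spectral form of \eqref{eq:weil}; compare \cite{CHM,DH,FFKW}.

\begin{lemma}
\label{lem:mix}
If $u$ is supported on $\Pic^a$ and $\Sigma u=0$, then $\|1_X*u\|\leq2\sqrt q\,\|u\|$. If $\phi$ and $\psi$ are supported on $\Pic^a$ and $\Pic^{a'}$, and $z\in\Pic^{a+a'+1}$, then
\[
 \Bigl|(1_X*\phi*\psi)(z)-\frac Nh\,\Sigma\phi\,\Sigma\psi\Bigr|\leq2\sqrt q\,\|\phi\|\,\|\psi\|.
\]
\end{lemma}

\begin{proof}
Identify each $\Pic^a$ with $\Pic^0$ by means of a divisor of degree one. Convolution with $1_X$ is diagonal in the basis of characters of $\Pic^0$. By class field theory, \eqref{eq:weil} applies with $\mathfrak f=0$ to every nontrivial character. This gives the first assertion. For the second, apply the first to $\phi$ minus its mean on $\Pic^a$, and use the Cauchy--Schwarz inequality.
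\end{proof}

\section{Main Result}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $\CL(D,G)$ be an MDS code from $F$ satisfying \eqref{eq:code}, and put $\kappa=\min\{k,n-k\}$.
\begin{enumerate}
\item If $q\geq40000$, then
\[
 n\leq\frac{N+w}{2}\leq\frac{q+7+4\sqrt q}{2},
\]
and $n<N/2$ unless the code is of conic type. The length $(N+w)/2$ is attained for every $F$.
\item If $\kappa=3$ and the code is not of conic type, then $n=O(q^{5/6})$.
\item For every $\epsilon>0$ there is $q_\epsilon$, depending only on $\epsilon$, such that for $q\geq q_\epsilon$ and $\kappa\geq4$,
\[
 n<(2+\epsilon)\,q^{\frac12+\frac1{2\kappa-4}}.
\]
\item If $q$ is prime, $\kappa\geq4$, and $j=\lfloor\kappa/2\rfloor$, then
\[
 n=O\Bigl(q^{\frac12+\frac1{3\cdot2^{j-1}-2}}\Bigr).
\]
In particular, $n=O(\sqrt q)$ if also $\kappa\geq2\log_2\log q$.
\end{enumerate}
\end{theorem}

\subsection{Two Auxiliary Theorems}

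Part (2) follows from a count of collinear triples on the plane quartic model of $\cX$.

\begin{theorem}
\label{thm:triples}
Let $\deg G=4$ and $G\not\sim2H$. For every $S\subseteq X$, the number of ordered triples of distinct places $P,Q,R\in S$ with $\ell(G-P-Q-R)>0$ is
\[
 \frac{|S|^3}{q}+O\bigl(q^{1/4}|S|^{3/2}\bigr).
\]
\end{theorem}

Part (4) uses the growth of sumsets in the class group.

\begin{theorem}
\label{thm:growth}
Let $p$ be the characteristic of $F$. Let $A\subseteq\Pic^a$ and $T\subseteq X$, and put $m=|T|$. If $10\leq m\leq p/4$ and $|A|\geq48m$, then
\[
 |A+T|\geq\frac1{1400}\min\bigl\{mp,\ m^{3/2}|A|^{1/2}\bigr\}.
\]
\end{theorem}

Parts (1) and (3) of Theorem~\ref{thm:main} do not depend on these two theorems.

\subsection{Sums of Evaluation Places}

Let $(S,G)$ be an MDS pair of dimension $k\geq4$ and size $n$. Let $\mu_i$ be the $i$-fold convolution of $1_S/n$. It is the distribution of the class of a sum of $i$ independent uniform places of $S$. Let $\phi_2$ be obtained from $\mu_2$ by changing its value at $[H]$ to zero, and put
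\[
 \phi_i=\phi_2*\mu_{i-2},\qquad\beta_i=\max_z\,(1_X*\mu_i)(z),\qquad b=(1_X*\mu_k)([G]).
\]
Clearly $0\leq\phi_i\leq\mu_i$ and $\beta_{i+1}\leq\beta_i$.

\begin{lemma}
\label{lem:sums}
One has $\|\phi_2\|^2\leq2/n^2$, $\|\mu_2\|^2\leq3/n^2$, and $\beta_2\leq3/n$. For $2\leq a\leq k-2$,
\begin{equation}
 \frac Nh\Bigl(1-\frac1n\Bigr)^2-2\sqrt q\,\|\phi_a\|\,\|\phi_{k-a}\|\ \leq\ b\ \leq\ \binom k2\frac{\beta_{k-2}}n.
 \label{eq:b}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}(1), $\mu_2([H])\leq1/n$, and all other values of $\mu_2$ are at most $2/n^2$. This gives both norm bounds, and $\Sigma\phi_i\geq1-1/n$.

Fix $z\in\Pic^3$. For $P\in S$, at most two pairs $(Q,R)\in S\times X$ satisfy $[P+Q+R]=z$, unless $z=[H+P]$. That case occurs for at most one $P$ and gives at most $n$ pairs. Hence $\beta_2\leq3/n$.

The lower bound in \eqref{eq:b} follows from $\mu_k\geq\phi_a*\phi_{k-a}$ and Lemma~\ref{lem:mix}. Finally, $b$ is the probability that $[G-P_1-\cdots-P_k]\in X$ for independent uniform $P_i\in S$. By \eqref{eq:mds}, this event forces two of the $P_i$ to coincide. Two given ones coincide with probability $1/n$, and conditionally on their common value the event has probability at most $\beta_{k-2}$.
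\end{proof}

\subsection{Codes Using Half of the Rational Places}

\begin{proposition}
\label{prop:half}
Let $q\geq40000$, and let $(S,G)$ be an MDS pair of size $n$ and dimension $k$, where $3\leq k\leq n/2$. If $G\not\sim2H$, then $n<N/2$.
\end{proposition}

\begin{proof}
By \eqref{eq:hw}, we have $N\geq0.98q\geq196\sqrt q$ and $h\leq1.021q^2$.

\smallskip\noindent
\textit{Case 1: $k\geq4$.}
Shortening gives a pair of dimension $4$ and size $n'\geq n/2+4$. For this pair, Lemma~\ref{lem:sums} yields
\[
 (n'-1)^2\leq(4\sqrt q+18)h/N\leq4.3\,q^{3/2}.
\]
Thus $n\leq4.2\,q^{3/4}\leq0.3q<N/2$.

\smallskip\noindent
\textit{Case 2: $k=3$.}
Suppose that $n\geq N/2$. Passing to a subset, assume $n=\lceil N/2\rceil$. Let $S'$ consist of the places $P\in S\setminus\{O_1,O_2\}$ for which $[G-P]$ is not exceptional, and put $m=|S'|\geq n-22$. For $P\in S'$, let $M_P$ be the normal closure of $F/\Fq(t_P)$, and let $\chi_P$ be the quadratic character of $M_P/F$. Its conductor has degree at most $8$.

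Put $f=3\cdot1_S-1_X$, so that $\Sigma f=3n-N$ and $\|f\|^2=3n+N$. We claim that
\begin{equation}
 \sum_{Q\in X}(1+\chi_P(Q))f(Q)\leq70\qquad(P\in S').
 \label{eq:seventy}
\end{equation}
Group the terms by the fibres of $t_P$. An unramified fibre with just one rational place contributes $0$, since $\chi_P=-1$ there. A fibre with three rational places, $i$ of them in $S$, contributes $6(i-1)$. By \eqref{eq:mds}, a fibre contains at most one place of $S\setminus\{P\}$, so these fibres contribute at most $6$ in total. There are at most $8$ ramified fibres, each with at most two places, and they contribute at most $64$. This proves \eqref{eq:seventy}.

Next fix $P\in S'$ and a geometric point $Q_0$ at which $M_P/F$ ramifies. If $M_{P'}\Omega=M_P\Omega$, then $M_{P'}/F$ also ramifies at $Q_0$. The fibre of $t_{P'}$ through $Q_0$ then has the form $Q_0+2R$, so $P'+2R\in|G-Q_0|$. If $Q_0\notin\{O_1,O_2\}$, this pencil has at most $8$ nonreduced members. If, say, $Q_0=O_1$, it equals $O_2+|H|$, which forces $P'=\sigma O_2$. Hence there are at most $8$ such $P'$.

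For every other $P'\in S'$, apply \eqref{eq:weil} to the product character. Its conductor has degree at most $16$, and its value differs from $\chi_P(Q)\chi_{P'}(Q)$ only at the at most $8$ common ramified places. Therefore $|\langle\chi_P,\chi_{P'}\rangle|\leq18\sqrt q+8$, where the inner product is taken over $X$.

Summing \eqref{eq:seventy} over $S'$ and using the Cauchy--Schwarz inequality, we get
\[
 m^2(3n-N-70)^2\leq\|f\|^2\Bigl\|\sum_{P\in S'}\chi_P\Bigr\|^2\leq(3n+N)\bigl(8mN+m^2(18\sqrt q+8)\bigr).
\]
Since $8N/m\leq17$, it follows that
\[
 \Bigl(\frac N2-70\Bigr)^2\leq\frac{5N+3}{2}\,(18\sqrt q+25).
\]
As $N\geq196\sqrt q\geq39200$, the left side exceeds $0.24N^2$ and the right side is less than $0.24N^2$. This is a contradiction.
\end{proof}

\subsection{A Reflection Inequality and Its Iteration}

The symmetry $X=[H]-X$ lets us remove the main term from Lemma~\ref{lem:mix}. This is the source of the constant $2$ in Theorem~\ref{thm:main}(3).

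\begin{lemma}
\label{lem:reflect}
Let $\phi,\psi\geq0$ be supported on $\Pic^i$ and $\Pic^{i+1}$. For every $z\in\Pic^{2i+2}$,
\[
 \langle1_X*\phi,\psi\rangle\leq2\sqrt q\,\|\phi\|\,\|\psi\|+(1_X*\phi*\psi)(z).
\]
\end{lemma}

\begin{proof}
Put $u(c)=\phi(c)-\phi(z-[H]-c)$ and $v(c)=\psi(c)-\psi(z-c)$. Then $u$ is supported on $\Pic^i$ and $\Sigma u=0$. Nonnegativity gives $\|u\|^2\leq2\|\phi\|^2$ and $\|v\|^2\leq2\|\psi\|^2$. Since $X=[H]-X$,
\[
 (1_X*u)(c)=(1_X*\phi)(c)-(1_X*\phi)(z-c).
\]
Consequently,
\[
 \langle1_X*u,v\rangle=2\langle1_X*\phi,\psi\rangle-2(1_X*\phi*\psi)(z).
\]
By Lemma~\ref{lem:mix}, the left side is at most $4\sqrt q\,\|\phi\|\,\|\psi\|$.
\end{proof}

\begin{proposition}
\label{prop:iterate}
Let $\epsilon>0$, and let $q$ be sufficiently large in terms of $\epsilon$. Every MDS pair of dimension $k$ with $4\leq k\leq(\log q)^2$ has size $n<(2+\epsilon)q^{1/2+1/(2k-4)}$.
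\end{proposition}

\begin{proof}
In this proof, the $O$ and $o$ terms depend only on $\epsilon$. If the assertion fails, we pass to a subset and assume $n=\lceil(2+\epsilon)q^{1/2+1/(2k-4)}\rceil$. Put $\lambda=2/(2+\epsilon)$ and $\theta=2\sqrt q/n$. Then
\begin{equation}
 \theta\leq\lambda<1,\qquad\theta^{k-2}\leq\lambda^2q^{-1/2}.
 \label{eq:theta}
\end{equation}

\smallskip\noindent
\textit{Step 1: Decay of the norms.}
Let $i\geq2$ and $2i+1\leq k$. The number $b$ is an average of values of $1_X*\mu_{2i+1}$ on $\Pic^{2i+2}$, so one of these values, say at $z$, is at most $b$. Let $(\phi,\psi)$ be $(\phi_i,\phi_{i+1})$ or $(\mu_i,\mu_{i+1})$. Then $1_X*\phi\geq1_S*\phi=n\psi$ and $\phi*\psi\leq\mu_{2i+1}$. Lemma~\ref{lem:reflect} gives
\[
 \|\psi\|^2\leq\theta\|\phi\|\,\|\psi\|+b/n,\qquad\text{and hence}\qquad\|\psi\|\leq\theta\|\phi\|+\sqrt{b/n}.
\]
Put $\eta=(1-\lambda)^{-1}\sqrt{b/n}$. By induction, for $2\leq i\leq\lceil k/2\rceil$,
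\begin{equation}
 \|\phi_i\|\leq\frac{\sqrt2\,\theta^{i-2}}n+\eta,\qquad\|\mu_i\|\leq\frac{\sqrt3\,\theta^{i-2}}n+\eta.
 \label{eq:decay}
\end{equation}

\smallskip\noindent
\textit{Step 2: $b=o(1/q)$.}
If $k\leq5$, then $n\geq q^{2/3}$, and Lemma~\ref{lem:sums} gives $b\leq30/n^2=o(1/q)$. Suppose that $k\geq6$, and put $a=\lfloor k/2\rfloor$. By Lemma~\ref{lem:mix}, \eqref{eq:decay}, and \eqref{eq:theta},
\[
 \beta_{k-2}\leq\beta_{2a-2}\leq\frac Nh+2\sqrt q\,\|\mu_{a-1}\|^2
 =O\Bigl(\frac1q+\frac{\theta^{k-5}}{\sqrt q}+b\Bigr)=O\bigl(n^3q^{-5/2}+b\bigr).
\]
The upper bound in \eqref{eq:b} now gives $b=O(k^2n^2q^{-5/2}+k^2b/n)$. Since $k^2/n=o(1)$ and $n=O(q^{5/8})$, we obtain $b=O(k^2q^{-5/4})=o(1/q)$.

\smallskip\noindent
\textit{Step 3: The contradiction.}
For any $k$ in our range, put $a=\lfloor k/2\rfloor$. Step~2 gives $\eta=o((qn)^{-1/2})$. By \eqref{eq:theta},
\[
 \theta^{k-a-2}/n\leq\theta^{a-2}/n\leq\theta^{(k-5)/2}/n=O(\sqrt n/q).
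\]
Therefore \eqref{eq:decay} yields
\[
 2\sqrt q\,\|\phi_a\|\,\|\phi_{k-a}\|\leq\frac{4\sqrt q\,\theta^{k-4}}{n^2}+o(1/q)
 =\frac{\theta^{k-2}}{\sqrt q}+o(1/q)\leq\frac{\lambda^2+o(1)}q.
\]
Since $N/h=(1+o(1))/q$, the lower bound in \eqref{eq:b} gives $b\geq(1-\lambda^2-o(1))/q$. This contradicts Step~2.
\end{proof}

\subsection{Shortening with a Small Loss}

Ordinary shortening can lose half of the length. To avoid this, we use Munuera's idea \cite{Mun}, also central to \cite{Chen}, of a divisor class whose representatives avoid prescribed places. We obtain such a class from the sunflower lemma \cite{ER}: any family of more than $s!(r-1)^s$ sets of size $s$ contains $r$ sets whose pairwise intersections are all equal.

\begin{lemma}
\label{lem:shorten}
Let $q$ be sufficiently large, and put $j=\lfloor(\log q)^2\rfloor$. If there is an MDS pair of size $n\geq2\sqrt q$ and dimension $k$ with $j\leq k\leq n/2$, then there is one of dimension $j$ and size at least $n-12j$.
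\end{lemma}

\begin{proof}
Let $(S,G)$ be the given pair. A \emph{block} is a family of $3j$ pairwise disjoint subsets of $S$, of a common size $s\in\{1,\ldots,6\}$, whose sums are linearly equivalent. Its \emph{weight} is $2js$.

Every $S'\subseteq S$ with $|S'|\geq n/4$ contains a block. Indeed, $\binom{|S'|}6/h$ is at least a positive constant times $q$. Thus more than $6!(3j)^6$ six-element subsets of $S'$ have equivalent sums. Choose $3j$ of them by the sunflower lemma, and delete their common intersection.

Choose disjoint blocks one at a time until their total weight $r$ satisfies $0\leq k-j-r<12j$. This is possible because the chosen blocks never use more than $3k/2\leq3n/4$ places. Choose $k-j-r$ further places outside the blocks, and let $S_0$ be their complement in $S$. Add these further places to $2j$ members of each block. The result is a sum $B$ of $k-j$ distinct places, and $[B]$ does not depend on the members chosen.

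Any $j$ places of $S_0$ meet at most $j$ members of each block, so $B$ can be chosen to avoid them. Hence $(S_0,G-B)$ is an MDS pair of dimension $j$.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By duality, assume that $k=\kappa\leq n/2$.

\smallskip\noindent
\textit{Part (1).}
If $G\not\sim2H$, apply Proposition~\ref{prop:half}. Let $G\sim2H$. Over $\Omega$, every member of $|2H|$ is a sum of two members of $|H|$. Thus \eqref{eq:mds} holds exactly when $S$ contains at most one place from each $\sigma$-orbit in $X$. There are $(N+w)/2$ orbits. A full set of representatives attains this length, since weak approximation provides $G\sim2H$ with support disjoint from $S$. The second inequality follows from \eqref{eq:hw} and $w\leq6$.

\smallskip\noindent
\textit{Part (2).}
The count in Theorem~\ref{thm:triples} is zero, so $n^3/q=O(q^{1/4}n^{3/2})$.

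\smallskip\noindent
\textit{Part (3).}
For $k\leq(\log q)^2$, this is Proposition~\ref{prop:iterate}. Otherwise, suppose that $n\geq(2+\epsilon)\sqrt q$, and put $j=\lfloor(\log q)^2\rfloor$. For large $q$, Lemma~\ref{lem:shorten} gives an MDS pair of dimension $j$ and size at least $(2+\epsilon/2)q^{1/2+1/(2j-4)}$. This contradicts Proposition~\ref{prop:iterate} with $\epsilon/2$.

\smallskip\noindent
\textit{Part (4).}
We may assume that $q=p$ is large and $n\geq\sqrt p$. By (3), $n=O(p^{3/4})$. For $j=\lceil\log_2\log p\rceil$ the asserted bound is already $O(\sqrt p)$. It is therefore enough to prove the bound for each $j$ with $2\leq j\leq\min\{k/2,\lceil\log_2\log p\rceil\}$.

Shorten to a pair $(S',G')$ of dimension $2j$, with $|S'|\geq n/2$. Choose pairwise disjoint subsets $T_1,\ldots,T_j,T_1',\ldots,T_j'$ of $S'$ with
\[
 |T_i|=|T_i'|=m_i=2^i\lfloor2^{-j-3}n\rfloor.
\]
Put $A_i=T_1+\cdots+T_i\subseteq\Pic^i$, and define $A_i'$ in the same way. Let
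\[
 e_i=3-2^{2-i},\qquad M_i=\min\{m_ip,m_i^{e_i}\},\qquad c=1/(8\cdot1400^2).
\]
We claim that $|A_i|\geq cM_i$ for $2\leq i\leq j$. Lemma~\ref{lem:small}(1) gives $|A_2|\geq m_1(m_2-1)\geq m_2^2/4$. If the claim holds for some $i<j$, then $|A_i|\geq cm_i^2\geq48m_{i+1}$, so Theorem~\ref{thm:growth} applies to $A_i$ and $T_{i+1}$. Moreover,
\[
 8m_{i+1}^3M_i\geq\min\{m_{i+1}^4p,\ m_{i+1}^{2e_{i+1}}\}\geq M_{i+1}^2.
\]
Hence $|A_{i+1}|\geq\sqrt{c/8}\,M_{i+1}/1400=cM_{i+1}$, proving the claim. The same bound holds for $A_i'$.

By \eqref{eq:mds}, $(1_X*1_{A_j}*1_{A_j'})([G'])=0$. Lemma~\ref{lem:mix} then gives $|A_j||A_j'|\leq4ph^2/N^2=O(p^3)$. Thus $M_j=O(p^{3/2})$. Since $m_j\geq n/9$, we get $n=O(p^{3/(2e_j)})$, which is the stated bound.
\end{proof}

\begin{corollary}
For $q\geq40000$, the maximal length of a genus-two MDS code over $\Fq$ satisfying \eqref{eq:code} is $q/2+2\sqrt q+O(1)$. It equals $(q+7)/2+2\sqrt q$ if $q$ is an odd square, and $q/2+1+2\sqrt q$ if $q$ is an even square.
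\end{corollary}

\begin{proof}
We must maximize $(N+w)/2$. By Serre's theorem on genus two \cite{Ser}, the maximum of $N$ is $q+1+4\sqrt q$ for squares $q>9$, and is at least $q-1+2\lfloor2\sqrt q\rfloor$ for nonsquares. This gives the first assertion.

If $N=q+1+4\sqrt q$, then Frobenius acts on the Jacobian as $-\sqrt q$. For odd $q$, it fixes the $2$-torsion. It therefore fixes each unordered pair of Weierstrass points, and $w=6$. For even $q$, the $2$-rank is zero, so there is exactly one Weierstrass point and $w=1$. Every other curve in characteristic two has $N\leq q+4\sqrt q$ and $w\leq3$, so the integer $(N+w)/2$ is no larger.
\end{proof}

\begin{remark}
Part (2) cannot be improved to $O(\sqrt q)$. Fix $G$ as in \eqref{eq:node}. Any two places of $X\setminus\{O_1,O_2\}$ lie in at most two triples violating \eqref{eq:mds}. By \cite{KMV}, a $3$-uniform hypergraph on $v$ vertices with this property has an independent set of size at least a positive constant times $\sqrt{v\log v}$. Hence, for large $q$, every such class $[G]$ gives MDS codes of length at least a positive constant times $\sqrt{q\log q}$.
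\end{remark}

\section{Proof of Theorem~\ref{thm:triples}}
\label{sec:triples}

We reduce the count to a norm bound for an operator on pairs of points. The use of the Cauchy--Schwarz inequality together with \'etale fundamental groups in such problems follows Tao's work on expanding polynomials \cite{Tao}. The norm bound will come from Deligne's theory of weights. The argument is valid in every characteristic, and we may assume that $q$ is large.

\subsection{The Plane Model and a Correspondence}

Replace $G$ by $H+O_1+O_2$, and put $U=\cX\setminus\supp(G)$. The system $|G|$ has no base points, and $\ell(G-P-Q)=1$ unless $P+Q=O_1+O_2$. Hence $|G|$ identifies $U$ with a smooth affine plane quartic. Distinct points $P,Q,R\in U$ are collinear exactly when $\ell(G-P-Q-R)>0$. Define
\begin{align*}
 V&=\{(P,Q,R)\in U^3:\ P,Q,R\text{ are distinct and collinear}\},\\
 Y&=\{(P,P')\in U^2:\ P\neq P'\},\\
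 I&=\{(P,P',Q,R,R')\in Y\times U\times Y:\ (P,Q,R),(P',Q,R')\in V\}.
\end{align*}
Let $p_1,p_2:I\to Y$ be the projections to $(P,P')$ and $(R,R')$. Any two entries of a triple in $V$ leave at most two choices for the third. Thus each $p_i$ has fibres of dimension at most one, and $(p_1,p_2)$ has finite fibres. The variety $I$ is preserved by exchanging $(P,P')$ with $(R,R')$, and by exchanging primed with unprimed letters.

For all but finitely many $Q$, the cover $t_Q$ has geometric monodromy group $S_3$. This group is doubly transitive, so the fibre $V_Q$ of $V$ over $Q$ is an irreducible curve. The fibre of $I$ over $Q$ is dense and open in $V_Q\times V_Q$. Therefore, over $\Omega$, the variety $V$ has a unique component of top dimension $2$, and $I$ has a unique component of top dimension $3$. Let $E$ be the function field over $\Omega$ of the latter. It contains $K_1=\Omega(P,P')$ and $K_2=\Omega(R,R')$.

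\subsection{Two Geometric Properties}

\begin{lemma}
\label{lem:curves}
For every irreducible curve $Z\subset Y_\Omega$, only finitely many fibres of $p_2$ on $p_1^{-1}(Z)$ are infinite.
\end{lemma}

\begin{proof}
Otherwise, since $(p_1,p_2)$ has finite fibres, there is an irreducible curve $Z'$ such that a general pair $z=(P,P')\in Z$, $z'=(R,R')\in Z'$ lifts to $I$. The lines $PR$ and $P'R'$ are distinct, because the line $PP'$ meets $U$ in finitely many points. Their intersection $Q$ therefore defines a rational map $Z\times Z'\dashrightarrow\cX$.

Embed $\cX$ in its Jacobian. A rational map from a product of curves to an abelian variety has the form $\alpha(z)+\alpha'(z')$ \cite[Secs.~2 and~3]{Mil}. If $\alpha$ and $\alpha'$ were both nonconstant, infinitely many translations would preserve $\cX$, which is impossible in genus two. So $Q$ depends on one variable only, say $z$. But $z$ and $Q$ leave at most four choices for $z'$, a contradiction.
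\end{proof}

\begin{lemma}
\label{lem:monodromy}
The fields $K_1$ and $K_2$ are algebraically closed in $E$. For all finite Galois extensions $L_1/K_1$ and $L_2/K_2$, one has $L_1E\cap L_2E=E$.
\end{lemma}

\begin{proof}
We first build a smooth model of $E$. Let $\mathcal O\subset\cX^2$ be the open set of pairs $(P,Q)$ such that $G-P-Q$ is not equivalent to twice a point. This also excludes $G-P-Q\sim H$. Over $\mathcal O$, the system $|G-P-Q|$ consists of one divisor with two distinct points, and the choice of one of these points defines an \'etale double cover. Since
\begin{equation}
 G-O_1-Q\sim O_2+\sigma Q,\qquad G-P-O_2\sim O_1+\sigma P,
 \label{eq:special}
\end{equation}
the set $\mathcal O$ contains $(O_1,Q)$ and $(P,O_2)$ for general $Q$ and $P$.

Let $\widetilde I$ parametrize triples $(P,P',Q)$ with $(P,Q),(P',Q)\in\mathcal O$, together with points $R,R'$ of the two corresponding divisors. It is \'etale over $\cX^3$, so $p_1:\widetilde I\to\cX^2$ is smooth. Since $t_Q$ is separable, the points of $\widetilde I$ over a general $(P,P',Q)$ lie in $I$. Hence $\widetilde I$ is irreducible, with function field $E$.

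By \eqref{eq:special}, the equations
\begin{equation}
 Q=O_2,\qquad R=O_1,\qquad R'=\sigma P'
 \label{eq:section}
\end{equation}
define a rational section of $p_1$. They give a place $v$ of degree one of $E/K_1$. Thus $K_1$ is algebraically closed in $E$, and by symmetry so is $K_2$.

Put $M=L_1E\cap L_2E$. Since $\operatorname{Gal}(L_iE/E)=\operatorname{Gal}(L_i/K_i)$, we may shrink the $L_i$ to Galois subextensions and assume that $M=L_1E=L_2E$.

Let $\Delta$ be a component of the divisor $\{P=O_1,\ R=\sigma Q\}$ on $\widetilde I$. On $\Delta$ the points $Q,P'$ are independent, and $P'$ is algebraic over $Q,R'$. Hence $p_2$ maps $\Delta$ dominantly to $\cX^2$, and $M=L_2E$ is unramified along $\Delta$. On the other hand, the smooth map $p_1$ sends $\Delta$ dominantly to $\{O_1\}\times\cX$. Normalization commutes with smooth base change, and \'etaleness descends under faithfully flat maps. It follows that $L_1/K_1$ is unramified along $\{O_1\}\times\cX$. By symmetry, so is $L_2/K_2$.

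The map $p_2$ sends the centre \eqref{eq:section} of $v$ to the generic point of $\{O_1\}\times\cX$, whose residue field becomes $\Omega(P')$. So each residue field of $M=L_2E$ above $v$ is the compositum of $K_1$ with a finite separable extension of $\Omega(P')$. These residue fields contain $L_1$. Therefore $L_1\subseteq K_1\Omega(P')^{\rm sep}$. Exchanging primed and unprimed letters gives $L_1\subseteq K_1\Omega(P)^{\rm sep}$. These two fields are linearly disjoint over $K_1$, because a product of irreducible curves over $\Omega$ is irreducible. Hence $L_1=K_1$ and $M=E$.
\end{proof}

We will use the lemma in the following form. The geometric generic fibre $\Gamma$ of $p_2$ has a unique one-dimensional component. For every dense open $Z\subseteq Y$, the fundamental group of a sufficiently small dense open subset of this component maps onto $\pi_1(Z_\Omega)$ under $p_1$.

\subsection{Weights and a Norm Bound}

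For a real function $u$ on $Y(\Fq)$, put
\[
 (\sT u)(y)=\sum_{\iota\in I(\Fq),\ p_2(\iota)=y}u(p_1(\iota)).
\]
The operator $\sT$ is symmetric. Let $\Pi$ be the orthogonal projection onto the functions with sum zero.

We use two standard theorems. By Deligne \cite[Th\'eor\`eme~3.3.1]{Del}, if an $\ell$-adic sheaf $\mathcal F$ is mixed of weights at most $\omega$, then $R^if_!\mathcal F$ is mixed of weights at most $\omega+i$, for every morphism $f$ of varieties over $\Fq$. By Bombieri \cite{Bom}, the zeta function of an affine variety given by $s$ equations of degree at most $d$ in $r$ variables has at most $(4d+9)^{r+s}$ zeros and poles, counted with multiplicity.

\begin{proposition}
\label{prop:norm}
One has $\|\sT\Pi\|=\|\Pi\sT\|=O(\sqrt q)$.
\end{proposition}

\begin{proof}
We consider sequences $u=(u_\nu)_{\nu\geq1}$, where $u_\nu$ is a function on $Y(\mathbb F_{q^\nu})$. The operator $\sT$ acts on them termwise. So does the operator $\Pi'$ given by
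\[
 (\Pi'u)_\nu(y)=\sum_{y'\in Y(\mathbb F_{q^\nu})}\bigl(u_\nu(y)-u_\nu(y')\bigr).
\]
For $\nu=1$ it equals $|Y(\Fq)|\,\Pi$. It kills every sequence of constant functions.

Fix a prime $\ell\nmid q$, and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Let $\mathcal W_s$ be the additive group generated by the trace functions of constructible $\overline{\mathbb Q}_\ell$-sheaves on $Y$ that are mixed of weights at most $\omega$ and have support of dimension $e$, where $\omega+e\leq s$. For $u\in\mathcal W_s$ we have
\begin{equation}
 \|u_\nu\|^2=O_u(q^{s\nu})\qquad(\nu\to\infty).
 \label{eq:size}
\end{equation}

\smallskip\noindent
\textit{Step 1: $\Pi'\sT\mathcal W_s\subseteq\mathcal W_{s+5}$.}
The compactly supported cohomology of $Y$ has weights at most $4$, and that of a sheaf as above has weights at most $\omega+2e\leq s+2$. By the trace formula, $\Pi'\mathcal W_s\subseteq\mathcal W_{s+4}$. It remains to show that $\sT$ maps $\mathcal W_s$ into $\mathcal W_{s+1}$ modulo sequences of constant functions.

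After stratifying and filtering, we may assume that $u$ is the trace function of an irreducible lisse sheaf $\mathcal F$, pure of weight $\omega$, on a smooth irreducible subvariety $Z\subseteq Y$ of dimension $e$, extended by zero. Then $\sT u$ is the alternating sum of the trace functions of
\[
 \mathcal G_i=R^ip_{2!}\,p_1^*\mathcal F\qquad(i=0,1,2),
\]
and $\mathcal G_i$ has weights at most $\omega+i$. The support of $\mathcal G_0$ has dimension at most $e+1$, as required. If $e=0$, then $\mathcal G_1=\mathcal G_2=0$. If $e=1$, then $\mathcal G_1$ and $\mathcal G_2$ have finite support by Lemma~\ref{lem:curves}, so their trace functions lie in $\mathcal W_{\omega+2}$.

Let $e=2$. The trace function of $\mathcal G_1$ lies in $\mathcal W_{\omega+3}$. The geometric generic stalk of $\mathcal G_2$ is $H^2_c(\Gamma,p_1^*\mathcal F)$. By Lemma~\ref{lem:monodromy}, this is a Tate twist of the $\pi_1(Z_\Omega)$-coinvariants of $\mathcal F$. If these vanish, then $\mathcal G_2$ is supported in dimension at most one, and its trace function lies in $\mathcal W_{\omega+3}$. Otherwise, by irreducibility, $\mathcal F$ is geometrically constant of rank one, with trace $\gamma^\nu$ for some $\gamma$. Then $\mathcal G_2$ has trace $(q\gamma)^\nu$ on a dense open set. Its trace function thus differs from a sequence of constants by an element of $\mathcal W_{\omega+3}$.

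\smallskip\noindent
\textit{Step 2: Uniformity.}
Let $y\in Y(\Fq)$ and $m\geq1$, and put $u=(\Pi'\sT)^m1_{\{y\}}$. By Step~1, $u\in\mathcal W_{5m}$. Expand $\|u_\nu\|^2$ from the definitions, and remove the distinctness conditions by inclusion--exclusion. This expresses it as a signed sum of $2^{O(m)}$ point counts over $\mathbb F_{q^\nu}$. The affine varieties counted are independent of $\nu$, and each is given by $O(m)$ equations of degree at most $4$ in $O(m)$ variables. By Bombieri's bound,
\[
 \|u_\nu\|^2=\sum_ic_i\gamma_i^\nu\quad(\nu\geq1),\qquad\sum_i|c_i|\leq C^m,
\]
where the $\gamma_i$ are distinct, the $c_i$ are nonzero integers, and $C$ is absolute. By \eqref{eq:size}, the series $\sum_\nu\|u_\nu\|^2t^\nu$ has no pole in $|t|<q^{-5m}$, so all $|\gamma_i|\leq q^{5m}$. Taking $\nu=1$ gives
\[
 \|(\Pi\sT)^m1_{\{y\}}\|^2\leq\bigl(Cq^5/|Y(\Fq)|^2\bigr)^m.
\]
This holds for all $m$ and $y$, and $|Y(\Fq)|=q^2+O(q^{3/2})$. Hence $\Pi\sT$ has spectral radius $O(\sqrt q)$. The symmetric operator $\Pi\sT\Pi$ has the same nonzero eigenvalues, so $\|\Pi\sT\Pi\|=O(\sqrt q)$.

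Finally, $1_Y\in\mathcal W_2$, so $\Pi'\sT1_Y\in\mathcal W_7$. The same argument gives $\|\Pi\sT1_Y\|=O(q^{3/2})=O(\sqrt q\,\|1_Y\|)$. The last two estimates prove the proposition.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
Deleting the at most four places outside $U$ changes the count and the main term by $O(|S|)$. So assume that $S\subseteq U(\Fq)$. For real functions on $U(\Fq)$, define the symmetric trilinear form
\[
 \Lambda(f_1,f_2,f_3)=\sum_{(P,Q,R)\in V(\Fq)}f_1(P)f_2(Q)f_3(R).
\]
We claim that
\begin{equation}
 \Lambda(f_1,f_2,f_3)=O\bigl(q^{1/4}\|f_1\|\,\|f_2\|\,\|f_3\|\bigr)\qquad\text{if }\Sigma f_1=0.
 \label{eq:trilinear}
\end{equation}
Normalize so that $\|f_i\|=1$. On $Y(\Fq)$, put $u(P,P')=f_1(P)f_1(P')$ and $v(R,R')=f_3(R)f_3(R')$. Apply the Cauchy--Schwarz inequality in $Q$ and expand the square. The terms with $P=P'$ have total absolute value at most
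\[
 2\sum_{(P,Q,R)\in V(\Fq)}f_1(P)^2f_3(R)^2\leq4,
\]
and the same holds for the terms with $R=R'$. Since $\Sigma u=-1$, we obtain
\[
 \Lambda(f_1,f_2,f_3)^2\leq8+\langle\sT u,v\rangle
 =8+\langle\sT\Pi u,v\rangle-\frac{\langle\sT1_Y,v\rangle}{|Y(\Fq)|}.
\]
The middle term is $O(\sqrt q)$ by Proposition~\ref{prop:norm}. The last is $O(1)$, because $0\leq\sT1_Y\leq4N$ and $\Sigma|v|\leq N$. This proves \eqref{eq:trilinear}.

Write $1_S=f_0+f$, where $f_0$ is constant and $\Sigma f=0$. Both summands have norm at most $|S|^{1/2}$. By \eqref{eq:trilinear} and symmetry,
\[
 \Lambda(1_S,1_S,1_S)=\frac{|S|^3\,|V(\Fq)|}{|U(\Fq)|^3}+O\bigl(q^{1/4}|S|^{3/2}\bigr).
\]
The Lang--Weil estimate \cite{LW} gives $|V(\Fq)|=q^2+O(q^{3/2})$. Hence the first term is $|S|^3/q+O(|S|^{3/2})$, and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}
\label{sec:growth}

Theorem~\ref{thm:growth} is an estimate of Szemer\'edi--Trotter type. For lines over prime fields, such an estimate was proved by Lewko \cite{Lew} and, independently, by Miao and Xie \cite{MX}. Le \cite{Le} extended Lewko's interpolation method to algebraic families of plane curves. The method below is theirs; we carry it out for translates of $\cX$ in its Jacobian $J$.

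\subsection{An Auxiliary Function}

We work over $\Omega$. As $p\geq40$, the curve has a model $y^2=f(x)$ with $\deg f=5$ and one point $\infty$ at infinity. Use this point to regard $\cX$, $A$, and $B=A+T$ as subsets of $J$. Put
\[
 d=\lceil400|B|/m^2\rceil+1,\qquad e=\lfloor dm/4\rfloor\geq dm/5.
\]
If $dm\geq p$, then $400|B|/m\geq p-2m\geq p/2$, and the theorem holds. So assume $dm<p$. Then
\begin{equation}
 2e+d<d(m-1)<p.
 \label{eq:params}
\end{equation}

Let $\Theta$ be a translate of $\cX$ disjoint from $B$. Recall that $\Theta^2=2$ and $h^0(J,e\Theta)=e^2$. Consider the following space of functions on $J\times\cX$:
\[
 \mathcal V(e,d)=H^0(J,e\Theta)\otimes\mathcal L(d\infty),\qquad\dim\mathcal V(e,d)\geq e^2(d-1)\geq16d^2|B|.
\]
The fibres of the map $\alpha:J\times\cX\to J$, $\alpha(z,P)=z-P$, are the curves $L_a=\{(a+P,P):P\in\cX\}$. Let $\partial_0,\partial_1$ be the invariant vector fields on $J$ dual to $dx/y$ and $x\,dx/y$. The vector field
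\[
 \delta=\partial_0+x\partial_1+y\frac{d}{dx}
\]
is tangent to every $L_a$ and is nowhere zero on $J\times(\cX\setminus\{\infty\})$. It maps $\mathcal V(e,d)$ into $\mathcal V(e+1,d+3)$.

Impose on $\Phi\in\mathcal V(e,d)$ the conditions $(\delta^i\Phi)(z,\cdot)=0$ for $z\in B$ and $0\leq i<d$. Each amounts to at most $\ell((d+3i)\infty)\leq4d$ linear equations. There are at most $4d^2|B|$ equations in all, so a solution $\Phi\neq0$ exists.

For $a\in A$, the restriction of $\Phi$ to $L_a$ has at most $2e+d$ poles. Since $d<p$, it vanishes to order at least $d$ at every $P\in T\setminus\{\infty\}$. By \eqref{eq:params}, it is identically zero. Hence all the functions $\delta^i\Phi$ vanish on $L_a$ for every $a\in A$.

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $\vartheta$ and $\xi$ be the classes of $\Theta\times\cX$ and $J\times\{\infty\}$. They are nef, with $\vartheta^3=0$, $\xi^2=0$, and $\vartheta^2\xi=\vartheta\cdot L_a=2$. Let $\sum r_iZ_i$ be the closure of the zero divisor of $\Phi$ on $(J\setminus\Theta)\times(\cX\setminus\{\infty\})$, with the $Z_i$ irreducible. The class $e\vartheta+d\xi-\sum r_iZ_i$ is effective, and each $L_a$ with $a\in A$ lies in some $Z_i$.

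First suppose that $\alpha(Z_i)=J$. The degree of $\alpha|_{Z_i}$ is $Z_i\cdot L_a$, and $r_iZ_i\cdot L_a\leq2e+d<p$. Thus $r_i<p$ and $\alpha|_{Z_i}$ is separable, so $\delta$ is generically transverse to $Z_i$. It follows that $\delta^{r_i}\Phi\in\mathcal V(e+r_i,d+3r_i)$ does not vanish on $Z_i$. Intersecting its zero divisor on $Z_i$ with $\vartheta$, we see that $Z_i$ contains at most
\[
 \tfrac12\,r_iZ_i\cdot\bigl((e+1)\vartheta+(d+3)\xi\bigr)\cdot\vartheta
\]
curves $L_a$ with $a\in A$. The sum over all such $i$ is at most $e(d+3)+d(e+1)\leq2d^2m$.

Every other $Z_i$ is the preimage under $\alpha$ of a curve in $J$. Let $C_0$ be the union of these curves. Intersection with $\{z\}\times\cX$ shows that $C_0\cdot\Theta\leq d$. Thus a point $z\in B$ has at most $d$ representations $z=a+P$ with $a\in A\cap C_0$ and $P\in T$, unless $z-\cX$ is a component of $C_0$. That happens for at most $d$ points $z$, each having at most $m$ representations. Therefore
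\[
 m|A\cap C_0|\leq d|B|+dm\leq2d|B|.
\]

Combining the two cases gives $|A|\leq2d^2m+2d|B|/m\leq3d^2m$. Since $|A|\geq48m$,
\[
 \frac{400|B|}{m^2}\geq d-2\geq\sqrt{\frac{|A|}{3m}}-2\geq\frac12\sqrt{\frac{|A|}{3m}}.
\]
Hence $|B|\geq m^{3/2}|A|^{1/2}/1400$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

For $q\geq40000$, the longest MDS code with $3\leq k\leq n-3$ on a genus-two curve has length $(N+w)/2$. The optimal leading coefficient in \eqref{eq:chen} is therefore $1/2$. Only codes of conic type have length proportional to $q$. All others have length $O(q^{5/6})$, and length at most $(2+o(1))q^{1/2+1/(2\kappa-4)}$ when $\kappa\geq4$.

Three questions remain open. The first is the exact maximal length for $q<40000$. The second is whether $n=O(\sqrt q)$ for each fixed $\kappa\geq4$; we do not claim that our exponents for fixed $\kappa$ are sharp. The third concerns the range $\kappa/\log q\to\infty$, where, for odd squares $q$, our bound and the construction of \cite{HM} differ by a factor of $2$.

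This last factor is tied to the Weil bound. Suppose that a subgroup of index $r$ in $\Pic^0$ has a coset in $\Pic^1$ containing no rational place. The rational places in its most populated coset then give MDS pairs of size at least $N/r$ in every dimension. An upper bound with constant $1$ would thus force $r\geq(1-o(1))\sqrt q$, whereas \eqref{eq:weil} gives only $r\geq(1/2-o(1))\sqrt q$.

\end{document}
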